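# The Topology of Closed Walker Four-Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

A Walker metric on a four-manifold is a neutral metric with a parallel distribution of totally null two-planes. Law and Matsushita asked what such a metric implies about the topology of a compact manifold. If the distribution is orientable, the manifold is spin, with Euler characteristic $24k$ and signature $-16k$ for some integer $k$. We prove that every integer $k$ occurs, and that every finitely presented group occurs as the fundamental group for all sufficiently large $k$. In particular, closed simply connected Walker four-manifolds exist. Apart from finitely many undecided cases, their homeomorphism types are exactly those of the elliptic surfaces $E(2k)$. The proofs rest on a theorem which constructs Walker metrics from foliations with enough transverse tori.

2020 MSC: 53C50, 53C12, 57R30, 57K40

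## 1. Introduction

Manifolds and maps are smooth, closed manifolds are connected, and $\chi$ and $\tau$ denote the Euler characteristic and the signature. A four-dimensional *Walker geometry* $(M,g,\mathcal D)$ consists of a metric $g$ of signature $(2,2)$ on $M$ and a parallel distribution $\mathcal D$ of totally null two-planes. By Walker's theorem [19] (see also [6]), this is equivalent to the existence of local coordinates in which

$$g=2\,dx^i\,dy_i+W_{ij}(x,y)\,dx^i\,dx^j,\qquad \mathcal D=\langle\partial_{y_1},\partial_{y_2}\rangle .\tag{1.1}$$

The local theory is extensive; see [4] and [12]. Much less is known globally. A neutral metric exists precisely when there is a field of two-planes, a condition studied in [14]. Law and Matsushita [12, §5] asked which further topological conditions a Walker geometry imposes on a compact manifold. The available results concern stronger structures. Petean [16] and Kamada [11] constructed neutral hyperkähler metrics, which are Walker, on tori and primary Kodaira surfaces. These are the only possibilities when $\mathcal D$ is spanned by parallel vector fields [4], [5]. Every closed Walker four-manifold that we have found in the literature has $\chi=\tau=0$ and infinite fundamental group.

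We first record what is elementary. For a plane field $F$ on a four-manifold, write $\nu=TM/F$. A *Walker atlas* is an atlas whose transition maps have the form

$$x'=\varphi(x),\qquad y'=\big({}^tD\varphi(x)\big)^{-1}y+b(x).\tag{1.2}$$

It determines, and is determined by, the foliation $F=\ker dx$ together with the isomorphism $\psi:F\to\nu^*$ given by $\partial_{y_i}\mapsto dx^i$.

**1.1 Lemma**

*A Walker atlas carries a Walker metric with $\mathcal D=F$. Each of the following defines a Walker atlas:*

*(a) a foliation $F$ and a section $y=y_i\,dx^i$ of $\nu^*$ whose derivative along the leaves, $\psi=d_Fy:F\to\nu^*$, is invertible;*

*(b) a foliation $F$ which is Lagrangian for a symplectic form $\omega$, with $\psi(X)=\omega(X,\cdot\,)$.*

*Proof.* The form (1.1) is preserved by (1.2) and by convex combinations, so a partition of unity gives the metric. In (a), use the charts $(x,y)$, where $x$ runs over local transverse coordinates. In (b), use Darboux coordinates adapted to $F$. ∎

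We call a plane field $F$ with an isomorphism $\psi:F\to\nu^*$ a *formal structure*. It orients $M$ by $\omega\wedge\omega$, where $\omega$ is any two-form with $\omega(X,\cdot\,)=\psi(X)$ for $X\in F$. We always use this orientation, which is opposite to the canonical orientation of [12].

**1.2 Proposition**

*A closed four-manifold with a formal structure satisfies $2\chi+3\tau=0$. If $F$ is orientable, the manifold is spin and $(\chi,\tau)=(24k,-16k)$ for some $k\in\mathbf Z$.*

*Proof.* We have $TM\cong F\oplus F^*\cong F\otimes\mathbf C$, and this complex structure induces the chosen orientation. It has $2c_1=0$, so $2\chi+3\tau=c_1^2=0$. If $F$ is orientable, then $c_1=0$, so $M$ is spin and Rokhlin's theorem gives $16\mid\tau$. ∎

Our main results go in the opposite direction.

**1.3 Theorem**

*Let $\Gamma$ be a group with a presentation by $s$ generators and $t$ relators, and let $k\ge 36+s+t$. There is a closed four-dimensional Walker geometry $(M,g,\mathcal D)$, with $\mathcal D$ orientable, such that*

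$$\pi_1(M)\cong\Gamma,\qquad \chi(M)=24k,\qquad \tau(M)=-16k .$$

**1.4 Corollary**

*Every closed simply connected Walker four-manifold is homeomorphic to an elliptic surface $E(2k)$ with $k\ge1$. Conversely, for every $k\ge36$ there is a Walker four-manifold homeomorphic to $E(2k)$.*

**1.5 Theorem**

*The pairs $(\chi,\tau)$ of closed four-dimensional Walker geometries with orientable null distribution are exactly the pairs $(24k,-16k)$, $k\in\mathbf Z$.*

In §2 we prove a general existence theorem for Walker metrics. It uses Bertelson's h-principle [2], and it borrows from Thurston [18] the idea of allowing holes in a foliation and filling them afterwards. In §3 we build suitable foliations from $K3$ surfaces and prove 1.5. In §4 we control the fundamental group and prove 1.3 and 1.4. The surgery used there is modelled on Luttinger's [13], and the use of tori to impose relations goes back to Gompf [9].

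## 2. Walker Geometry from Transverse Tori

Let $T=\mathbf R^2/2\pi\mathbf Z^2$, with coordinates $(x_1,x_2)$, and let $D$ be the closed unit disc. From now on $F$ is oriented, and $\nu$ is oriented by $\psi$.

A foliation transverse to a boundary component induces a line field on it, which we call the *flow*. A collar is then isomorphic to the product of the flow with an interval. Suppose that the boundary component is a three-torus and that $\nu$ is framed along it. If $\ell$ spans the flow, then $\psi(\ell)$ is a map to $\mathbf R^2\setminus0$. Its homotopy class is an element $w$ of the first integral cohomology, which we call the *winding class*.

**2.1 Definition**

A *perforated foliation* on a closed four-manifold $M$ is a formal structure $(F,\psi)$ together with finitely many disjoint embedded copies of $T\times D$, called *holes*. Writing $M^\circ$ for the complement of their interiors, we require that:

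(i) in each hole, $F$ is transverse to the tori $T\times\{p\}$;

(ii) $F$ is integrable on a neighbourhood of $M^\circ$;

(iii) every leaf of $M^\circ$ reaches a hole.

Thus, in a hole, $F$ is a connexion on $T\times D\to D$ which is flat near $\partial D$. Connexions form a convex set. We may therefore change the connexion over the interior of $D$ and carry $\psi$ along the linear homotopy, and we do so without further comment.

**2.2 Theorem**

*A closed four-manifold with a perforated foliation admits a Walker geometry with orientable null distribution, inducing the same orientation.*

The proof requires three lemmas. Let $Y=\mathbf R^3/2\pi\mathbf Z^3$, let $\ell$ be a constant vector field on $Y$, and let $w:Y\to\mathbf R/2\pi\mathbf Z$ be a homomorphism with $dw(\ell)\ne0$. Identify the annihilator of $\ell$ with $\mathbf C$ by any real-linear isomorphism. On $Y\times(0,1]$, put

$$F=\langle\ell,\partial_\rho\rangle,\qquad y=\rho e^{iw}.\tag{2.1}$$

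By 1.1(a) this defines a Walker atlas, with winding class $w$. We call it a *conical end*.

**2.3 Lemma**

*If $m\in H_1(Y;\mathbf Z)$ and $w(m)=\pm1$, the atlas of a conical end extends over a compactification $T\times D$, obtained by adding a torus at $\rho=0$, whose meridian is $m$.*

*Proof.* We may assume $w(m)=1$. Then $Y=T_0\times S^1$, where $T_0=\ker w$ and the second factor is the circle subgroup of class $m$. Identify $\nu$ with the Lie algebra of $T_0$, and identify this with $\mathbf C$ so that the pairing with $\nu^*$ is $\operatorname{Re}(yx)$.

The end has coordinates $(\xi,y)\in T_0\times(D\setminus0)$. For some constant $c\in\mathbf C$, its leaves are the level sets of the multivalued function

$$x=\xi-c\arg y=\xi'+ic\log y,\qquad\text{where }\ \xi'=\xi-ic\log|y| .$$

Compactify using the coordinates $(\xi',y)$. The foliation extends as the nonsingular holomorphic foliation $y\,d\xi'+ic\,dy=0$, or as $d\xi'=0$ if $c=0$. Its leaves are Lagrangian for the symplectic form $\operatorname{Re}(dy\wedge d\xi')$. Away from $y=0$ this form equals $\operatorname{Re}(dy\wedge dx)$, so it induces the given $\psi$. Apply 1.1(b). ∎

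The foliation just used is the local model of a turbulent foliation [3].

**2.4 Flat Surfaces**

For an oriented Riemannian surface $\Sigma$, let $Z(\Sigma)$ be the product of a circle with the circle bundle of nonzero complex-linear covectors modulo positive scalars. Suppose that $\Sigma$ is flat, with local isometric coordinate $z$. Write the covector as $e^{ix_1}dz$, let $x_2$ be the coordinate on the extra circle, and put

$$y=e^{ix_1}z.\tag{2.2}$$

As before, $\mathbf C$ is identified with $(\mathbf R^2)^*$ in any fixed way. Replacing $z$ by $e^{ia}z+b$ subtracts $a$ from $x_1$ and adds a function of $x_1$ to $y$. Hence these charts form a Walker atlas on $Z(\Sigma)$.

Near a cone point of angle $2\pi\lambda>0$, write $z=\zeta^\lambda$ and write the covector as $e^{i\xi}d\zeta$. Then

$$\xi=x_1+(\lambda-1)\arg\zeta,\qquad y=|\zeta|^\lambda e^{i(\xi+\arg\zeta)} .$$

This is a conical end with $w=\xi+\arg\zeta$. The circle on which $\xi$ and $x_2$ are constant has $w=1$, so 2.3 extends the atlas over a copy of $Z(\text{disc})$. We call this the *standard filling* of the cone point.

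Over any immersed circle in $\Sigma$, the winding class is obtained by evaluating the covector on the tangent vector. It is therefore unchanged by an isotopy of the circle, even one which crosses cone points.

**2.5 Lemma**

*Let $U$ carry a Walker atlas of type 1.1(a). Suppose that $F$ is transverse to a boundary component $Y=\mathbf R^3/2\pi\mathbf Z^3$, on which the flow is linear with closed orbits. Frame $\nu$ along $Y$ by translations. If $w(m)=\pm1$, then the atlas extends over a copy of $T\times D$ attached to $Y$ with meridian $m$.*

*Proof. Coordinates.* The section $y$ maps each orbit to an immersed closed curve in the plane $\nu^*$. Identify this plane with $\mathbf C$ so that $U$ lies on the right of these curves.

Choose linear coordinates $(x_1,x_2,\theta)$ in which the flow is $\partial_\theta$ and $w=v\,dx_1+\kappa\,d\theta$. The integers $v$ and $\kappa$ are coprime, since $w(m)=\pm1$. Substituting $\theta+x_2$ for $\theta$ makes the $dx$-part of $w$ primitive. After a further change of $(x_1,x_2)$ we have $w=dx_1+\kappa\,d\theta$. Put

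$$z_x(\theta)=e^{-ix_1}y(x,\theta).$$

The map $\partial_\theta z:Y\to\mathbf C\setminus0$ is homotopic to $e^{i\kappa\theta}$. By Smale's theorem [17], differentiation is a weak homotopy equivalence from immersions $S^1\to\mathbf C$ to maps $S^1\to\mathbf C\setminus0$. So there is a family of immersions $z^t_x$, $0\le t\le1$, such that $z^0_x=z_x$ and $z^1$ is independent of $x$.

*A folded annulus.* Let $\hat z^t=z^t+i\delta\,\partial_\theta z^t$, with $\delta>0$ small. Take a subdivision $0=t_0<\dots<t_N=1$ which is fine relative to $\delta$. For every $x$, linear interpolation from $z_x^{t_j}$ to $\hat z_x^{t_j}$ is an immersed annulus moving to the left. We call it *forward*. Linear interpolation from $\hat z_x^{t_j}$ to $z_x^{t_{j+1}}$ is an immersed annulus moving to the right. We call it *backward*. Concatenate these annuli, ending with the forward annulus from $z^1$ to $\hat z^1$.

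Cut each backward annulus along finitely many segments $\theta=\text{constant}$, so that for every $x$ the resulting quadrilaterals are embedded in $\mathbf C$.

*Unfolding.* Fix a square whose interior contains all these quadrilaterals. Its double is a flat sphere with a front face, a back face and four cone points. Replace each quadrilateral by its complement in a separate copy of this sphere, the quadrilateral being drawn on the front face. This complement is again a disc, and it has the same boundary.

A forward annulus and an adjacent quadrilateral lay on the same side of their common edge, so after the replacement the two pieces lie on opposite sides. Two adjacent quadrilaterals lay on opposite sides, and so do their complements. Thus $z$ is a local isometry across every edge. At a vertex, the total angle is

$$\pi+(2\pi-a)+\big(2\pi-(\pi-a)\big)=4\pi,$$

where $a$ is the angle of one of the two quadrilaterals there. Finally, trim the last forward annulus along a polygonal curve, and close it with a cone of Euclidean triangles. We obtain a smooth family of discs $A_x$, each with a flat cone metric and with boundary curve $z_x$.

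*The atlas.* On the forward annuli and the front faces, use the charts $(x,e^{ix_1}z)$. They continue the atlas of $U$. A neighbourhood $\Sigma_0$ of the back faces and of the final cone is independent of $x$, and there we use $Z(\Sigma_0)$. The two descriptions agree on the overlaps by (2.2).

Near a vertex we can write $z=z_0(x)+\zeta^2$. The root $\zeta$ can be chosen consistently over $T$, because the direction of an edge at the vertex is a null-homotopic map $T\to S^1$. Up to a function of $x$, we then have $y=e^{ix_1}\zeta^2$. So each vertex gives the conical end of 2.4 with $\lambda=2$. Use the standard filling at every cone point except the apex of the final cone, and call the resulting manifold $Z_0$. It has boundary $Y$ and one conical end.

*Topology.* For $0\le r\le1$, perform the same construction, with the same subdivisions, on the homotopy $t\mapsto z^{r+(1-r)t}_x$. The resulting manifolds $Z_r$ form a bundle over $[0,1]$, with parametrized boundaries and ends. At $r=1$ nothing depends on $x$, so

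$$Z_1=Z(\text{punctured disc})\cong Y\times(0,1].$$

By the last observation in 2.4, the winding classes at the boundary and at the conical end agree. The same therefore holds for $Z_0$. Now apply 2.3, with the class $m$, to the remaining end. ∎

For the last lemma we use the following theorem of Bertelson [2, Theorem 0.4]. Suppose that a foliated manifold carries a proper function $f\ge0$ which has no leafwise local maxima and is generic with respect to the foliation. Then every open differential relation which is invariant under foliated isotopies satisfies the parametric h-principle. Genericity is a jet transversality condition, achieved by an arbitrarily small perturbation in the Whitney topology.

**2.6 Lemma**

*Given a perforated foliation, there is a section $y$ of $\nu^*$ over the interior of $M^\circ$ such that $d_Fy$ is invertible and is homotopic to $\psi$ through isomorphisms.*

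*Proof.* Let $\nabla$ and $\Delta$ be the leafwise gradient and Laplacian of a Riemannian metric on $M$. Given $p\in M^\circ$, condition (iii) provides an embedded leafwise arc from $p$ to a point just inside a hole. Choose coordinates $(s,\xi)\in\mathbf R\times\mathbf R^3$ near it, such that the arc is $[0,1]\times\{0\}$ and $\partial_s$ is tangent to $F$.

Put $h=s+a-b|\xi|^2$, with $a>0$ small and $b$ large. Consider the function equal to $e^{-C/h}$ where $h>0$ and $s\le1$, and to zero elsewhere. It is smooth near $M^\circ$. Where it is nonzero, its Laplacian is

$$e^{-C/h}h^{-4}\big((C^2-2Ch)|\nabla h|^2+Ch^2\Delta h\big).$$

This is positive for large $C$, because $\partial_sh=1$. By compactness, a finite sum $f_0$ of such functions has $\Delta f_0>0$ on all of $M^\circ$.

Let $d\ge0$ be a defining function for $\partial M^\circ$. Since $F$ is transverse to the boundary, $\Delta(-\log d)=|\nabla d|^2/d^2-\Delta d/d$ is bounded below. Hence, for large $C'$, the function $C'f_0-\log d$ is proper, bounded below and strictly leafwise subharmonic on the interior of $M^\circ$. These properties survive a small generic perturbation, and the last one excludes leafwise local maxima.

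Invertibility of $d_Fy$ is an open relation, invariant under all foliation-preserving diffeomorphisms, and $\psi$ provides a formal solution. Bertelson's theorem applies. ∎

*Proof of 2.2.* The holonomy around the boundary of a hole lies in the identity component $\mathrm{Diff}_0(T)$, which is a simple group [10]. It is therefore a product of $r\ge1$ conjugates of a translation of order two. Accordingly, the flat connexion near $\partial D$ extends to a flat $T$-bundle over the complement of $r$ small discs in $D$, with these conjugates as the inner holonomies. The given trivialization extends over this bundle, since the structure group is connected.

Every loop in $\mathrm{Diff}_0(T)$ is homotopic to a loop of translations [7]. We may thus adjust the trivialization so that the flow on each inner boundary is linear, with closed orbits. Extend the connexion over the small discs and take these as the new holes. Condition (iii) persists, because each leaf of a flat bundle covers the base.

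Now apply 2.6, and remove a thin collar from $M^\circ$. What remains has a Walker atlas of type 1.1(a). In a hole, $F\cong TD$ and $\nu\cong TT$, and the flow turns once along the meridian $m$. As $\psi$ extends over the hole, $w(m)=\pm1$. So 2.5 extends the atlas over each hole, attached in the original way. The foliations in all the pieces are compatibly oriented, and 1.1 gives the metric. ∎

## 3. Blocks and Characteristic Numbers

We shall assemble perforated foliations from pieces with two kinds of boundary.

**3.1 Closing a Toral Boundary**

Consider a boundary component $T\times S^1$ whose flow is transverse to the tori $T\times\{\theta\}$. Frame $\nu$ by $TT$. Let $\mu$ be the class of $S^1$, and let $\alpha$ and $\beta$ be the $x_1$- and $x_2$-circles of $T$.

For any $\gamma\in H_1(T;\mathbf Z)$ we can attach $T\times D$ with meridian $\mu+\gamma$, preserving the tori, and extend $F$ as a connexion. The isomorphism $\psi$ extends precisely when $w(\mu+\gamma)$ equals $1$ or $-1$, the sign being fixed by the orientations. Consequently, if $w(\alpha)=\pm1$, the boundary can be closed by a hole with meridian $\mu+j\alpha$. The integer $j$ is determined by $w(\mu)$ and $w(\alpha)$.

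**3.2 Nodes**

On $\mathbf C^2$, let $X_1$, $X_2$ and $X_3$ generate the flows

$$(e^tu,e^{-t}v),\qquad(e^{it}u,e^{-it}v),\qquad(e^tu,e^tv).$$

For $\varepsilon>0$, put

$$F_\varepsilon=\langle X_1,\ X_2+\varepsilon X_3\rangle .\tag{3.1}$$

This is a foliation of $\mathbf C^2\setminus0$ which perturbs the foliation $uv=\text{constant}$. It is invariant under dilations and transverse to the spheres about the origin. Its flow on $S^3$ is spanned by

$$\varepsilon X_1-(|u|^2-|v|^2)(X_2+\varepsilon X_3),$$

along which $\log|u/v|$ has constant derivative $2\varepsilon$. Thus the flow crosses the torus $|u|=|v|$. The cores of the two solid tori bounded by this torus are closed orbits, and every other orbit runs from one core to the other.

We use one value of $\varepsilon$, small enough for the finitely many pieces in any given construction. A *node* is a boundary component modelled on the exterior of the unit ball with the foliation (3.1). It is *positive* if the orientation given by $\psi$ is the complex one, and *negative* otherwise. A *block* is a compact four-manifold with a formal structure and holes satisfying 2.1(i) and (ii), all of whose boundary components are nodes.

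A positive node can be glued to a negative one. The identity of $S^3$ matches the flows and is compatible with the orientations of the manifolds. If necessary, compose it with $(u,v)\mapsto(\bar v,\bar u)$, which preserves $F_\varepsilon$ and the orientation of $\mathbf C^2$ but reverses that of the leaves. The two isomorphisms $\psi$ then differ by a map $S^3\to GL^+(2,\mathbf R)$, and every such map is null-homotopic.

We take standard facts about $K3$ surfaces and elliptic fibrations from [1].

**3.3 Proposition**

*The complement $K$ of $24$ open balls in a $K3$ surface is a block with $24$ positive nodes, in which every leaf reaches a hole or a node.*

*Proof.* Take an elliptic $K3$ surface with a section and $24$ nodal fibres. Away from these fibres, the flat connexion defined by the period lattices gives a *horizontal* foliation, whose leaves are holomorphic curves.

A neighbourhood of a nodal fibre is obtained from $\{|u|,|v|<2,\ |uv|<\delta\}$ by identifying $(u,v)$ with $(u^2v,u^{-1})$ for $\frac12<|u|<2$. The projection is $z=uv$. The identification preserves $X_1$ and $X_2$, and preserves $X_3$ modulo $X_1$. So $F_\varepsilon$ is defined on this neighbourhood, away from the critical point. Remove a small ball about that point.

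The function $s=2\pi\log|u|/\log|z|$ is defined modulo $2\pi$ and is constant on horizontal leaves. The map $(|z|,\,s+\arg z)$ makes the shell $\delta/3\le|z|\le2\delta/3$ a $T$-bundle over an annulus. Both $F_\varepsilon$ and the horizontal foliation are flat connexions on this bundle. With the orientation (3.1) and the complex orientation respectively, they induce the same orientation on the annulus.

Choose a connexion which equals $F_\varepsilon$ near the inner boundary, is horizontal near the outer boundary, and is flat near one radial arc. The remaining disc of the annulus gives a hole. Use $F_\varepsilon$ inside the shells and the horizontal foliation outside them. Every leaf then reaches a hole or a node.

It remains to define $\psi$. On a shell, our plane field is homotopic, relative to the boundary, to the convex interpolation of the two connexions. The latter is spanned by vectors $N$ and $\ell$, where $d|z|(N)>0$ and $\ell$ is a nonzero combination, with nonnegative coefficients, of $-X_1$ and the horizontal lift of $\partial_{\arg z}$. If $J$ is the complex structure, then $d|z|(\ell)=0$ and $d|z|(-J\ell)\ge0$.

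Moving $N$ linearly to $-J\ell$ therefore deforms the planes to complex lines. This deformation is stationary outside the shells, and it continues inside them by letting $\varepsilon$ tend to zero. The holomorphic two-form identifies any field of complex lines with its conormal bundle, and induces the complex orientation. Transport this isomorphism back along the deformation. ∎

**3.4 Proposition**

*For every even $n\ge4$ there are connected blocks $B_n^+$ and $B_n^-$ with $\chi(B_n^\pm)=\pm4n$, in which every leaf reaches a hole. Each has $4n+24$ nodes. At least $3n+24$ of them are negative in $B_n^+$, and at least $3n+24$ are positive in $B_n^-$.*

*Proof. The fibration.* Take a $K3$ surface with a primitive very ample class of square $n$, and a Lefschetz pencil in that class. It has $n$ base points, genus $n/2+1$, and $3n+24$ critical points. Removing balls about the base points leaves a Lefschetz fibration over $S^2$. Its fibre $P$ has $n$ boundary circles and $\chi(P)=-2n$. Away from the critical points, the holomorphic two-form identifies the vertical bundle with the pullback of $T^*S^2$.

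Let $S$ be a closed surface, of genus two for $B^+_n$ and of genus zero for $B^-_n$. Divide it by a circle $c$ into two punctured tori or two discs, $S_1$ and $S_2$. Choose a small open disc $S_0\subset S_1$ and a map $S\to S^2$ which sends $S\setminus S_0$ to a regular value and is a diffeomorphism from $S_0$ onto the complement of that value. Let $U\to S$ be the pullback of the fibration, and let $F$ be its vertical foliation.

The pullback of $T^*S^2$ has Euler number $-2$, while $T^*S$ has Euler number $\pm2$. These are isomorphic as real bundles, so we obtain $\psi$ away from the critical points. The resulting orientation is the complex one over $S_0$ in genus zero, and the opposite one in genus two. The boundary of $U$ consists of $n$ circle bundles over $S$ with Euler number $\pm1$. We call these the *ends*.

*The critical points.* Near a critical point, write the projection as $z=uv$. Replace $F$ by

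$$\langle X_1,\ X_2+\varepsilon h(|z|)X_3\rangle,$$

where $h$ is a cutoff function equal to one near zero. Away from a small polydisc, the fibration over a small disc in the base is a product with a surface $P'$, obtained from $P$ by removing an annulus. Near the two new boundary circles of $P'$, the perturbed foliation is

$$dz=2\varepsilon h(|z|)\,z\,\eta,\tag{3.2}$$

with $\eta=d\arg u$ and $\eta=-d\arg v$ respectively.

By ampleness, every component of $P'$ meets $\partial P$. Hence $\eta$ extends to a closed one-form on $P'$, and (3.2) extends the foliation. Remove a small ball about the critical point. This produces $3n+24$ nodes of the stated signs.

*A transverse torus in each end.* Choose a closed one-form $\eta$ on $P$ which is nowhere zero along the boundary circles. Choose also a vector field $X$ on $S$, supported near $c$ and transverse to $c$. Over a neighbourhood of $c$, replace $F$ by the foliation $dx=\varepsilon X(x)\,\eta$.

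Every leaf still reaches an end. Each end is the union of two pieces $G_i=S_i\times S^1$, meeting in a torus $\Theta$ transverse to the flow. For small $\varepsilon$, the circle coordinate $\theta_i$ of $G_i$ increases along the flow. Since the Euler number is $\pm1$, the curves $a_i=\partial S_i\times\{\text{point}\}$ form a basis of $H_1(\Theta;\mathbf Z)$.

*Turning an end into a node, in genus two.* Let $V_1$ and $V_2$ be the solid tori of 3.2. Identify $\Theta$ with their common boundary so that $a_i$ is a meridian of $V_i$. The flows on $G_i$ and $V_i$ then join to a flow on $Y_i=G_i\cup V_i$, oriented as on $G_i$. The core of $V_1$ is homologous to $\pm a_2$, and that of $V_2$ to $\pm a_1$. The two signs in the identification are at our disposal, so we may arrange that $\theta_i$ has degree $+1$ on the oriented core of $V_i$.

We claim that $\theta_i$ extends over $V_i$ as a circle-valued function increasing along the flow. On the interior of $V_i$, one of $\pm\arg u$, $\pm\arg v$ is such a function. Near $\Theta$ it differs from $\theta_i$ by a real-valued function. Now $V_i$ minus its core is $\Theta\times[0,\infty)$, parametrized by the flow, and the derivative of the model function tends to a positive constant. Extending the difference and cutting it off sufficiently slowly proves the claim.

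The fibres of the extended $\theta_i$ are copies of $S_i$ capped by a disc. Hence $Y_i=T\times S^1$, compatibly with $G_i=S_i\times S^1$, and the flow is transverse to the tori.

Attach $Y_i\times[0,1]$, with the product foliation, to $U$ along $G_i\subset Y_i\times\{0\}$, for $i=1,2$. Near $\Theta$, each of the three pieces is the product of $\Theta$ with a half-plane, foliated by the half-planes. After straightening the angle, so is their union. The end has now been replaced by the node $V_1\cup V_2$ and the two boundary components $Y_i\times\{1\}$.

Both $F$ and $\nu$ are trivial on $Y_i$, and $H^1(Y_i;\mathbf Z)\to H^1(G_i;\mathbf Z)$ is onto. So $\psi$ extends over the new pieces. By first multiplying $\psi$ by a map $S\to SO(2)$, we can give its winding class on $H_1(S_i)=H_1(T)$ any prescribed value, simultaneously for all the ends. Choose a value with $w(\alpha)=\pm1$, and close each $Y_i\times\{1\}$ by 3.1.

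*Genus zero.* Embed the disc $S_i$ in $T$. Extend the flow from $G_i$ to $Y_i=T\times S^1$, keeping it transverse to the tori. Attach $Y_i\times[0,1]$ as above, extend $\psi$ with $w(\alpha)=1$, and close $Y_i\times\{1\}$ by 3.1. This replaces each $G_i$ by $(T\setminus\operatorname{int}S_i)\times S^1$ and leaves the curves $a_i$ unchanged. Now proceed as in genus two.

Every leaf reaches one of the new holes. Removing a ball about each critical point leaves Euler characteristic $\chi(S)\chi(P)=\pm4n$, and the later attachments do not change it. ∎

**3.5 Lemma**

*Let $B$ be a block, possibly disconnected, with $24\mid\chi(B)$. Suppose that it has $e>0$ more negative nodes than positive ones. Then $24\mid e$.*

*Proof.* The nodes of $24$ copies of $B$ and $e$ copies of $K$ can be glued in pairs. Since $\chi(K)=0$ and $\tau(K)=-16$, applying 1.2 to the components of the result gives

$$48\chi(B)+3\big(24\tau(B)-16e\big)=0,\qquad\text{so}\qquad e=\chi(B)+\tfrac32\tau(B).$$

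Filling the nodes of $B$ with balls gives a spin manifold without boundary, so $16\mid\tau(B)$. ∎

*Proof of 1.5.* Necessity is 1.2. Given $k$, take a large integer $j$, and let $B$ be the disjoint union of $j$ copies of $B_6^+$ and one copy of $B^-_{6(j-k)}$. Then $\chi(B)=24k$ and

$$e\ge36j-\big(24(j-k)+24\big)>0 .$$

By 3.5, we may add $e/24$ copies of $K$ and glue all the nodes in pairs. For large $j$ we can join every copy of $B_6^+$ to $B^-_{6(j-k)}$, and the result is then connected. Each node of a copy of $K$ is glued to a node of $B$, so every leaf reaches a hole. Apply 2.2 and 1.2. ∎

## 4. The Fundamental Group

Gluing nodes creates many free generators of the fundamental group. We remove them by surgery on transverse tori.

A *box* is an embedded copy of $T\times D$ in the interior of $M^\circ$, foliated by the discs $\{x\}\times D$. We call a family $C_1,\dots,C_r$ of disjoint embedded tori in the interior of $M^\circ$, transverse to $F$, *movable* if the following two conditions hold.

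(a) There are disjoint boxes $Q_1,\dots,Q_r$ such that $Q_i$ meets $\bigcup C_j$ exactly in an annulus

$$\{(x,s):s\in[-1,1],\ x\in\partial W_s\},\tag{4.1}$$

which lies in $C_i$ and does not separate it. Here $[-1,1]$ is a diameter of $D$, and the $W_s\subset T$ are discs whose boundaries move outwards with positive speed.

(b) The meridian of each $C_i$ is null-homotopic in the complement of all the tori and all these boxes.

**4.1 Lemma**

*Let $M$ be a closed four-manifold with a perforated foliation and a movable family of $r$ tori. For any $g_1,\dots,g_r\in\pi_1(M)$, there is a closed four-manifold $M'$ with a perforated foliation such that*

$$\chi(M')=\chi(M),\qquad\pi_1(M')\cong\pi_1(M)/\langle\!\langle g_1,\dots,g_r\rangle\!\rangle .$$

*Proof.* We reroute the annulus (4.1) so that $C_i$ contains a loop representing $g_i$, and then perform surgery.

Shrink the holes slightly, and call a torus $T\times\{p\}$ just outside a hole a *gate*. Every leaf meets a gate. Each gate has arbitrarily many parallel copies, with disjoint boxes about them which miss the $C_i$ and the $Q_i$.

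*Leafwise arcs.* Fix $i$, a point $x_0$ in the interior of $W_{-1}$, and points $p$ and $q$ on the upper and lower halves of $\partial D$. By general position, any element $h\in\pi_1(M)$ is represented by a path in $M^\circ$ from $(x_0,p)$ to $(x_0,q)$, closed up inside $Q_i$.

Each point of this path can be joined to a gate within its leaf, and the joining path can be transported to nearby points. By compactness, our path is homotopic to a product

$$\lambda_0\sigma_1\lambda_1\cdots\sigma_N\lambda_N,$$

where each $\lambda_j$ lies in a leaf and each $\sigma_j$ lies in a gate. Use a separate parallel gate, with its own box, for each $\sigma_j$. Do this for all $i$.

A leaf meets a transversal in a countable set. After small transverse displacements, we may therefore assume that all the $\lambda_j$, for all $i$, lie in different leaves. In a surface, a path between distinct points is homotopic to an embedded arc with the same endpoints. Moreover, a leaf meets the boxes and the tori in a locally finite union of discs and points, and the arc can be pushed off these. So we may take the $\lambda_j$ to be disjoint embedded arcs, each running from the boundary of one box to the boundary of the next and otherwise avoiding all boxes and tori.

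*New holes.* In any box, we may replace the product connexion by one which is unchanged near $\partial D$, is flat near some disjoint chords of $D$, and has prescribed isotopies of $T$ as parallel transport along those chords. The complementary discs give new holes, and 2.1(iii) is preserved.

In the box of $\sigma_j$, use one chord and an isotopy which moves a point along $\sigma_j$. The arcs $\lambda_j$ then join to a single embedded leafwise arc $\Lambda_i$. Choose null-homotopies of the meridians as in (b). By general position, they miss the arcs $\Lambda_i$.

*Rerouting.* Choose a small transverse disc $W'$ at the start of $\Lambda_i$. Its transport along $\Lambda_i$ is a thin embedded solid tube. These tubes are disjoint and miss the tori and the null-homotopies.

In $Q_i$, use chords from $-1$ to $p$ and from $q$ to $1$. Along the first, carry $W_1$ onto $W'$. Along the second, carry the transported disc back onto $W_1$, so that the total transport is the identity of $W_1$. This is possible because holonomy preserves orientation, and both isotopies can be supported in a disc containing $W_1$.

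Parametrize the whole route from $-1$ to $1$ by $s\in[-1,1]$, agreeing with the diameter near the endpoints. Replace (4.1) by the annulus whose section at $s$ is the transport of $\partial W_s$. The new tori $C'_i$ are embedded, disjoint and transverse to $F$. A loop of $C_i$ which crosses (4.1) once has been multiplied by $h$. By the choice of $h$, we may thus assume that $C_i'$ contains a loop $\gamma_i$ in the conjugacy class of $g_i$. The meridians $\mu_i$ are still null-homotopic in the complement, so

$$\pi_1\Big(M\setminus\bigcup C_i'\Big)=\pi_1(M).$$

*Surgery.* The normal bundle of $C'_i$ is $F$, and $\psi$ identifies it with the trivial bundle $T^*C_i'$. This gives a box about $C_i'$ whose winding class vanishes on $H_1(T)$. Remove the box and attach a hole with meridian $\mu_i+\gamma_i$. By 3.1, $\psi$ extends. The operation preserves $\chi$ and imposes exactly the relation $\gamma_i=1$. ∎

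**4.2 Proposition**

*For every even $n\ge4$, there is a connected block $B$ with the properties stated for $B_n^+$ in 3.4, such that $\pi_1(B)$ is normally generated by $13$ elements and $B$ contains a movable family of $4n$ tori.*

*Proof.* We retain the notation of 3.4 in genus two.

*The fibre.* The part of $U$ over $S_0$ is homotopy equivalent to the complement of a smooth member of the pencil in the $K3$ surface. This complement is affine, so its fundamental group is a quotient of that of the circle bundle about the curve. The meridian is therefore central. It also generates normally, since the $K3$ surface is simply connected. The group is thus cyclic, and it is trivial because the class of the curve is primitive.

It follows that every loop in $P$ becomes null-homotopic when moved over $S_0$. In particular, $\pi_1(B_n^+)$ is generated by four elements.

In each $S_i\subset T$, take a band $R=\alpha\times I$ and a circle $\beta$ crossing it once. We may assume that a neighbourhood of $R\cup\beta$ avoids $S_0$ and the support of $X$, and that the trivializations of the ends agree there with the product structure of $U$.

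For fixed $i$, write the $n$ attached pieces $Y_i\times[0,1]$ as $T\times L_1,\dots,T\times L_n$, where the $L_l$ are annuli extending $P$. Over $R$, the foliation is the product foliation of

$$R\times(P\cup L_1\cup\dots\cup L_n).$$

All base points of the pencil have the same local model, so $w(\mu)$ is the same at every end. Hence the $n$ holes closing these pieces have meridians $\mu+j\alpha$ with one and the same $j$.

*An auxiliary piece.* Let $H$ be the four-torus with coordinates $(\xi,s_1,s_2)$, where $\xi\in T$. Let $X'$ be a vector field on $T$ with $X'(\xi)=\xi$ for $|\xi|\le2$. Foliate $H$ by $\langle\partial_{s_1}+X',\partial_{s_2}\rangle$, and take $\psi$ constant in the evident frames. Declare the part over a small disc near $s_2=2$ to be a hole. Every leaf reaches it.

The tori

$$\Theta_1=\{|\xi|=1,\ s_2=0\},\qquad\Theta_2=\{|\xi|=1,\ s_2=\pi\}$$

are transverse to the foliation. Identify each with $T$ by $(x_1,x_2)=(\pm\arg\xi,s_1)$, with the sign which respects the orientation of $\nu$. The two commuting vector fields give a box $T\times D_i$ about $\Theta_i$. We take $D_i$ to be a thin neighbourhood of the segment $[0,1]$ in the $s_2$-direction.

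The frame of $\Theta_i$ turns once along $\alpha$, so the winding class $w_0$ on $\Theta_i$ has $w_0(\alpha)=\pm1$. In constructing $B_n^+$, prescribe this class on both $S_1$ and $S_2$.

For $i=1,2$, remove a small box about $\Theta_i$ from $H$, and a small box from the piece $T\times L_1$ belonging to $S_i$. Join the two new boundaries by $T\times(\text{pair of pants})$, with the product foliation. The winding classes agree on $H_1(T)$, so $\psi$ extends. Close the third boundary by 3.1, and call the result $B$.

The Euler characteristic and the nodes are unchanged, and every leaf reaches a hole. By van Kampen's theorem, $\pi_1(B)$ is normally generated by four elements from $B_n^+$, four from $H$, the meridians of the four removed boxes, and one loop created by joining $B_n^+$ to $H$ twice. This makes $13$.

*The tori.* Fix $i$. The product region over $R$ now extends to $R\times\Pi$. The connected surface $\Pi$ consists of $P$, the annuli $L_l$, the pair of pants and $D_i$, with the two small discs removed.

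Choose a standard system of $n+2$ curves in $P$, one pair for each handle, with connected complement. Choose one point in each of $L_2,\dots,L_{n-1}$. Choose also $n+2$ points in $L_1$, one for each curve. For each of these $2n$ points $b$, take a loop $\kappa_b:I\to\Pi$ based at $b$ with the following properties:

- It is constant outside a subinterval of the interior of $I$, and these subintervals are disjoint.
- It avoids $L_n$ and the other chosen points.
- If $b\in L_1$, it crosses the curve assigned to $b$ once and misses the other curves. Otherwise it misses all the curves.
- It makes one excursion into $D_i$ along the $s_2$-axis, and pauses at the far end.

Define

$$C_b=\big((T\setminus R)\times\{b\}\big)\ \cup\ \{(x,\kappa_b(x_2)):x\in R\}.$$

These are disjoint transverse tori. The two values of $i$ give $4n$ of them.

During the pause, $C_b$ is the product of the circle $|\xi|=1$ with a segment in the $s_1$-direction. Take the part of $H$ over a small disc about a point of this segment, and trivialize it by holonomy. It is a box which meets no other torus, and it meets $C_b$ in an annulus of the form (4.1). This proves (a).

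To prove (b), first let $b\in L_1$, with assigned curve $\gamma$. The torus $\beta\times\gamma$ meets our family in exactly one point, transversally, and this point lies on $C_b$. So the meridian of $C_b$ is a commutator of $\beta$ and $\gamma$. But $\gamma$ can be moved over $S_0$ without crossing either band, and it is null-homotopic there.

Now let $b\in L_l$, with $2\le l\le n-1$. Over a point just outside $R$, the meridian of $C_b$ is a product of conjugates of the two boundary circles of $L_l$. The inner circle lies in $P$, so it is null-homotopic. The outer circle is homotopic, through the hole, to $\alpha^{-j}$. Keeping $\alpha$ just outside $R$, move it through $P$ to $L_n$. There $\alpha^{-j}$ is homotopic, through the hole and across $L_n$, to a boundary circle of $P$. So the outer circle is null-homotopic too. None of these homotopies meets the tori or enters $H$. ∎

*Proof of 1.3.* Take the block $B$ of 4.2 with $n=6k$. Let it have $p$ positive and $q$ negative nodes, so that

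$$p+q=24(k+1),\qquad q\ge18k+24 .$$

By 3.5, we can add $(q-p)/24$ copies of $K$ and glue all the nodes in pairs. The result is a closed manifold $M$ with a perforated foliation and $\chi(M)=24k$. It contains a movable family of $24k$ tori.

There are $q$ gluings, and $K$ is simply connected. Hence $\pi_1(M)$ is the free product of $\pi_1(B)$ with a free group of rank

$$b=q-\frac{q-p}{24}=\frac{23q+p}{24},\qquad\text{so}\qquad 17k\le b\le23(k+1).$$

In particular $b\ge s$. To obtain $\Gamma$, kill $13$ normal generators of $\pi_1(B)$ and $b-s$ of the free generators, and impose the $t$ relators on the remaining ones. The number of relations required is

$$13+(b-s)+t\ \le\ 23k+36+t\ \le\ 24k .$$

By 4.1, with $g_i=1$ for the spare tori, there is a closed manifold with a perforated foliation, with fundamental group $\Gamma$ and Euler characteristic $24k$. By 2.2 it admits a Walker geometry with orientable null distribution, and by 1.2 its signature is $-16k$. ∎

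*Proof of 1.4.* On a simply connected manifold, $\mathcal D$ is orientable and $\chi>0$. By 1.2, the intersection form is even, of rank $24k-2$ and signature $-16k$, with $k\ge1$. It is indefinite, and hence isomorphic to that of $E(2k)$. Freedman's theorem [8] gives the homeomorphism. For the converse, apply 1.3 with $s=t=0$. ∎

**4.3 Remarks**

On the simply connected examples, the projective spinor field defining $\mathcal D$ lifts globally by [12, Theorem 5.3]. These manifolds therefore carry a nowhere vanishing recurrent spinor field. They are not paraKähler: a parallel null complement to $\mathcal D$ would give a symplectic form with $c_1=0$, which forces $\tau=-16$ by [15].

We have not decided the simply connected cases $1\le k\le35$, which include the $K3$ surface. Nor have we determined whether the smooth structures in 1.4 are the standard ones.

## Bibliography

[1] Barth, W., Hulek, K., Peters, C., Van de Ven, A.: Compact Complex Surfaces. Second Edition. Berlin: Springer, 2004.

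[2] Bertelson, M.: A h-principle for open relations invariant under foliated isotopies. J. Symplectic Geom. **1**, 369–425 (2002). arXiv:math/0011045.

[3] Brunella, M.: Birational Geometry of Foliations. Cham: Springer, 2015.

[4] Davidov, J., Grantcharov, G., Mushkarov, O.: Geometry of neutral metrics in dimension four. arXiv:0804.2132.

[5] Davidov, J., Grantcharov, G., Mushkarov, O., Yotov, M.: Compact complex surfaces with geometric structures related to split quaternions. Nuclear Phys. B **865**, 330–352 (2012).

[6] Derdzinski, A., Roter, W.: Walker's theorem without coordinates. J. Math. Phys. **47**, 062504 (2006).

[7] Earle, C.J., Eells, J.: A fibre bundle description of Teichmüller theory. J. Differential Geom. **3**, 19–43 (1969).

[8] Freedman, M.H.: The topology of four-dimensional manifolds. J. Differential Geom. **17**, 357–453 (1982).

[9] Gompf, R.E.: A new construction of symplectic manifolds. Ann. of Math. **142**, 527–595 (1995).

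[10] Herman, M.R.: Simplicité du groupe des difféomorphismes de classe $C^\infty$, isotopes à l'identité, du tore de dimension $n$. C. R. Acad. Sci. Paris **273**, A232–A234 (1971).

[11] Kamada, H.: Neutral hyperkähler structures on primary Kodaira surfaces. Tsukuba J. Math. **23**, 321–332 (1999).

[12] Law, P.R., Matsushita, Y.: A spinor approach to Walker geometry. Commun. Math. Phys. **282**, 577–623 (2008).

[13] Luttinger, K.M.: Lagrangian tori in $\mathbf R^4$. J. Differential Geom. **42**, 220–228 (1995).

[14] Matsushita, Y.: Fields of 2-planes and two kinds of almost complex structures on compact 4-dimensional manifolds. Math. Z. **207**, 281–291 (1991).

[15] Morgan, J.W., Szabó, Z.: Homotopy $K3$ surfaces and mod 2 Seiberg–Witten invariants. Math. Res. Lett. **4**, 17–21 (1997).

[16] Petean, J.: Indefinite Kähler–Einstein metrics on compact complex surfaces. Commun. Math. Phys. **189**, 227–235 (1997).

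[17] Smale, S.: Regular curves on Riemannian manifolds. Trans. Amer. Math. Soc. **87**, 492–512 (1958).

[18] Thurston, W.: The theory of foliations of codimension greater than one. Comment. Math. Helv. **49**, 214–231 (1974).

[19] Walker, A.G.: Canonical form for a Riemannian space with a parallel field of null planes. Quart. J. Math. Oxford (2) **1**, 69–79 (1950).
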